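\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathcal N}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\res}{res}
\begin{document}

\title[Residues \& V.G. Filtration]{Residues and the Varchenko-Gelfand Filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moseley showed that the associated graded of the Varchenko-Gelfand filtration of a real hyperplane arrangement is the cohomology ring of the complement of a related arrangement of codimension $3$ subspaces. We give a short proof whose topological input is the Mayer-Vietoris sequence and the K\"unneth formula. The jump of a function across a hyperplane and the residue of a cohomology class obey the same formula, and a class of positive degree is determined by its residues. The theorem then follows by induction. The argument works over any commutative ring and respects the symmetries of the arrangement.
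\end{abstract}
\maketitle

\section{Introduction}

\begin{defn}
Let $V$ be a finite dimensional real affine space with space of translations $\vec V$, and put $V^{(d)} = V\times \vec V^{\,d-1}$. An affine function $\omega:V\to\R$ with linear part $\overline\omega$ gives a map
\[ \omega^{(d)}:V^{(d)}\to\R^d,\qquad (v_1,\ldots,v_d)\mapsto(\omega(v_1),\overline\omega(v_2),\ldots,\overline\omega(v_d)). \]
For an arrangement $\A=\set{H_1,\ldots,H_n}$ of distinct affine hyperplanes $H_i=\omega_i^{-1}(0)$ in $V$, set
\[ M_d(\A)=\set{p\in V^{(d)} \mid \omega_i^{(d)}(p)\neq 0 \text{ for all } i}. \]
\end{defn}

Thus $M_1(\A)$ is the union of the chambers of $\A$. The chambers are convex, so $H^*(M_1(\A))=H^0(M_1(\A))$ is the ring of functions on the set of chambers.\footnote{Cohomology has coefficients in a fixed nonzero commutative ring $R$.} The Heaviside function $x_i$ equals $1$ where $\omega_i>0$ and $0$ where $\omega_i<0$. Following Varchenko and Gelfand \cite{VG}, let $P^k=P^k(\A)$ be the span of the products of at most $k$ Heaviside functions, let $P^{-1}=0$, and write
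\[ \gr H^0(M_1(\A))=\bigoplus_{k\geq 0}P^k/P^{k-1}. \]
Our purpose is to give an elementary proof of the following theorem. It is due to Moseley \cite[Thm 1.4]{Mo} for $R=\Q$, and Dorpalen-Barry, Proudfoot, and Wang \cite[Thm 1.1]{DPW} extended part (a) to $R=\Z$.

\begin{thm}\label{main}
Let $\A$ be any real affine hyperplane arrangement.
\begin{itemize}
\item[(a)] There is a canonical isomorphism of $R$-algebras
\[ \Phi:\gr H^0(M_1(\A))\to H^*(M_3(\A)) \]
that carries $P^k/P^{k-1}$ onto $H^{2k}(M_3(\A))$.
\item[(b)] Let a group $W$ act on $V$ by affine maps that permute the hyperplanes. Then $\Phi$ is $W$-equivariant. If $W$ is finite and $R=\Q$, then the $W$-representations $H^0(M_1(\A))$ and $H^*(M_3(\A))$ are isomorphic.
\end{itemize}
\end{thm}

Moseley's proof computes a presentation of the $S^1$-equivariant cohomology of $M_3(\A)$, using coning and Cordovil's broken circuit basis, and compares it with the presentation in \cite{VG}. The proof in \cite{DPW} avoids presentations. It passes from the deletion-restriction sequence to equivariant formality, and then applies the Leray-Hirsch and localization theorems. For central arrangements, one can also compare the presentations in \cite{VG} and \cite{dLS}. Other derivations of the presentation of the cohomology ring are given in \cite{BPP} and \cite{CL}.

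We will see that the deletion-restriction sequence, with which both equivariant proofs start, is enough by itself. For each hyperplane $H_i$, the sequence supplies a residue map, which for $d=1$ is the jump across $H_i$. For both $d=1$ and $d=3$ this map acts on squarefree monomials by differentiating in the $i$th variable and restricting to $H_i$. The jumps of a relation among Heaviside functions are relations for smaller arrangements. By induction, the corresponding cohomology class has no residues, and this forces it to vanish. No equivariant cohomology, presentation, or matroid theory is needed, and we assume no prior result about arrangements.

\begin{rem}
The tools are classical. Proposition \ref{les} is the argument of \cite[\S 5.4]{OT} for complex arrangements, versions of which appear in \cite{Mo, DPW, BPP, CL}. Proposition \ref{basis} is the usual recursion for broken circuit bases. The analogy between Heaviside functions and logarithmic forms goes back to \cite{VG}, and Lemma \ref{detect} is a relative of the fact that iterated residues separate the elements of algebras of Orlik-Solomon type \cite{Sz, CF}. The closest comparison of jumps with residues that we know is Yoshinaga's \cite[Prop 2.1]{Yo}. It identifies the top graded piece of the filtration with the top cohomology group of $M_2(\A)$, using the filtered deletion-restriction sequence of \cite{YY}. What we add is the use of the residues along all hyperplanes at once to construct the ring homomorphism $\Phi$.
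\end{rem}

\section{Heaviside Classes}

From now on $d$ is $1$ or $3$, and we treat the two cases together.

\begin{example}\label{sphere}
The module $H^*(\R^d\setminus\set0)$ has a basis $1,\epsilon_d$. Here $\epsilon_1$ is the indicator function of the positive half-line, and $\epsilon_3$ is the standard generator of $H^2(\R^3\setminus\set0)\cong H^2(S^2)$. We have $\epsilon_1^2=\epsilon_1$ and $\epsilon_3^2=0$. Multiplication by a positive scalar fixes $\epsilon_d$. Multiplication by a negative scalar sends $\epsilon_1$ to $1-\epsilon_1$ and $\epsilon_3$ to $-\epsilon_3$, since the antipodal map of $S^2$ has degree $-1$.

For any manifold $X$, the K\"unneth formula \cite[\S 3.2]{Ha} says that $H^*(X\times(\R^d\setminus\set0))$ is a free $H^*(X)$-module with basis $1,\epsilon_d$.
\end{example}

\begin{defn}
Call an affine function $\omega$ \textbf{admissible} for $\A$ if it is a nonzero constant or a nonzero multiple of some $\omega_i$. Then $\omega^{(d)}$ maps $M_d(\A)$ to $\R^d\setminus\set0$, and we let
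\[ y(\omega)=(\omega^{(d)})^*\epsilon_d\in H^{d-1}(M_d(\A)). \]
Put $y_i=y(\omega_i)$, and $y_S=\prod_{i\in S}y_i$ for $S\subseteq\set{1,\ldots,n}$. When we need to tell the two cases apart, we replace the letter $y$ by $x$ for $d=1$ and by $e$ for $d=3$.
\end{defn}

The classes $x_i$ are the Heaviside functions. All of these classes have even degree, so they commute.

\begin{lemma}\label{signs}
If $\omega$ is admissible, then $x(\omega)\in P^1$. Let $\bar x(\omega)$ be its class in $P^1/P^0$. The pair $(\bar x(\omega),e(\omega))$ is either $(0,0)$ or $\pm(\bar x_i,e_i)$ for some $i$.
\end{lemma}

\begin{proof}
If $\omega$ is constant, then so is $\omega^{(d)}$, and hence $x(\omega)\in P^0$ and $e(\omega)=0$. If $\omega=\lambda\omega_i$, then by Example \ref{sphere} the pair $(x(\omega),e(\omega))$ is $(x_i,e_i)$ for $\lambda>0$ and $(1-x_i,-e_i)$ for $\lambda<0$.
\end{proof}

In particular, the filtration does not depend on the choice of the $\omega_i$.

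\section{Residues}

Fix $i$. The deletion of $H_i$ is $\A'=\A\setminus\set{H_i}$, and the restriction $\A^{H_i}$ is the arrangement in $H_i$ formed by the nonempty intersections $H_j\cap H_i$ with $j\neq i$. Both have fewer than $n$ hyperplanes. Since $H_i^{(d)}$ is the zero set of $\omega_i^{(d)}$, we have
\[ M_d(\A^{H_i})=M_d(\A')\cap H_i^{(d)}=M_d(\A')\setminus M_d(\A). \]
For $j\neq i$, the function $\omega_j|_{H_i}$ is admissible for $\A^{H_i}$, and $y(\omega_j|_{H_i})$ is the restriction of $y_j\in H^*(M_d(\A'))$ to $M_d(\A^{H_i})$. For $i\notin S$, write
\[ y_S|_{H_i}=\prod_{j\in S}y(\omega_j|_{H_i}). \]

\begin{prop}\label{les}
There is a long exact sequence
\begin{multline*}
\cdots\to H^q(M_d(\A'))\to H^q(M_d(\A))\xrightarrow{\ \res_i\ }H^{q-d+1}(M_d(\A^{H_i}))\\
\to H^{q+1}(M_d(\A'))\to\cdots
\end{multline*}
in which the first map shown is restriction and
\begin{equation}\label{formula}
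\res_i(y_S)=\begin{cases} y_{S\setminus\set i}|_{H_i} & \text{if } i\in S,\\ 0&\text{if } i\notin S.\end{cases}
\end{equation}
\end{prop}

\begin{proof}
Write $M$, $M'$, $M''$ for $M_d(\A)$, $M_d(\A')$, $M_d(\A^{H_i})$. Identify $V$ with $H_i\times\R$ so that $\omega_i$ is the second projection. Then $V^{(d)}=H_i^{(d)}\times\R^d$, with $\omega_i^{(d)}(p,t)=t$. Give this space a Euclidean product metric. For $p\in M''$, let $r(p)>0$ be the minimum of $1$ and the distance from $(p,0)$ to the closed set $V^{(d)}\setminus M'$. The function $r$ is continuous, so the tube
\[ U=\set{(p,t)\mid p\in M'',\ \abs t<r(p)} \]
is an open subset of $M'$, and $M'=M\cup U$. The projection $\pi:U\to M''$ is a deformation retraction, and $(p,t)\mapsto(p,t)$ is a homotopy equivalence from $U\cap M$ to $M''\times(\R^d\setminus\set0)$.

By Example \ref{sphere}, every class on $U\cap M$ is uniquely of the form
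\[ \pi^*a+(\pi^*b)\,y_i,\qquad a,b\in H^*(M''). \]
For $\alpha\in H^*(M)$, define $\res_i\alpha$ to be the coefficient $b$ of $\alpha|_{U\cap M}$. If $j\neq i$, then $y_j$ extends to $M'$, and so its restriction to $U$ is $\pi^*y(\omega_j|_{H_i})$. This proves \eqref{formula}.

Now consider the Mayer-Vietoris sequence \cite[\S 3.1]{Ha}
\[ \cdots\to H^q(M')\to H^q(M)\oplus H^q(U)\to H^q(U\cap M)\to H^{q+1}(M')\to\cdots. \]
The summand $H^q(U)$ maps isomorphically onto the summand $\pi^*H^q(M'')$ of the next term. Cancelling these two summands preserves exactness and leaves the required sequence.
\end{proof}

When $d=1$, the residue of a function is its value just on the positive side of $H_i$ minus its value just on the negative side.

\begin{prop}\label{basis}
There is a family $\N$ of subsets of $\set{1,\ldots,n}$, the same for $d=1$ and $d=3$, such that $\set{y_S\mid S\in\N}$ is a basis of $H^*(M_d(\A))$. Moreover, for each $i$ the sequence
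\[ 0\to H^*(M_d(\A'))\to H^*(M_d(\A))\xrightarrow{\ \res_i\ }H^*(M_d(\A^{H_i}))\to0 \]
is exact.
\end{prop}

\begin{proof}
We use induction on $n$. If $n=0$, then $M_d(\A)$ is contractible and we take $\N=\set\varnothing$. Otherwise, fix any $i$. Label each hyperplane of $\A^{H_i}$ by one index $j$ for which it equals $H_j\cap H_i$, and take $\omega_j|_{H_i}$ as its defining function. Induction gives families $\N'$ for $\A'$ and $\N''$ for $\A^{H_i}$, whose members do not contain $i$.

By \eqref{formula}, $\res_i$ takes the classes $y_{S\cup\set i}$ with $S\in\N''$ to a basis of $H^*(M_d(\A^{H_i}))$. So $\res_i$ is surjective, the long exact sequence breaks into short ones, and we may take
\[ \N=\N'\cup\set{S\cup\set i\mid S\in\N''}. \qedhere \]
\end{proof}

In particular, $P^n=H^0(M_1(\A))$. Deleting hyperplanes one at a time also gives the following.

\begin{cor}\label{inj}
For any subarrangement $\B\subseteq\A$, the restriction map $H^*(M_d(\B))\to H^*(M_d(\A))$ is injective.
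\end{cor}

\begin{lemma}\label{detect}
Let $\alpha\in H^q(M_3(\A))$ with $q>0$. If $\res_i\alpha=0$ for all $i$, then $\alpha=0$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being clear. Let $\B=\A\setminus\set{H_n}$. Since $\res_n\alpha=0$, the class $\alpha$ is the restriction of some $\beta\in H^q(M_3(\B))$. For $i<n$, the restriction map
\[ H^*(M_3(\B^{H_i}))\to H^*(M_3(\A^{H_i})) \]
sends $\res_i\beta$ to $\res_i\alpha$. Indeed, $\beta$ is a linear combination of monomials $e_S$ with $n\notin S$, and both residues are computed by \eqref{formula}. This map is injective by Corollary \ref{inj}, since $\B^{H_i}\subseteq\A^{H_i}$. Thus all residues of $\beta$ vanish, and $\beta=0$ by induction.
\end{proof}

\section{Main Results}

For $\abs S=k$, let $\bar x_S=\prod_{i\in S}\bar x_i$ be the class of $x_S$ in $P^k/P^{k-1}$.

\begin{prop}\label{hom}
There is a unique $R$-algebra homomorphism
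\[ \Phi_\A:\gr H^0(M_1(\A))\to H^*(M_3(\A)) \]
with $\Phi_\A(\bar x(\omega))=e(\omega)$ for every admissible $\omega$.
\end{prop}

\begin{proof}
By Lemma \ref{signs}, it is enough to find a homomorphism with $\bar x_i\mapsto e_i$ for all $i$. The $\bar x_i$ generate the source, so there is at most one. Since $\bar x_i^2=0$ and $e_i^2=0$, existence amounts to the implication
\[ \sum_{\abs S=k}c_S\,\bar x_S=0\quad\Longrightarrow\quad\sum_{\abs S=k}c_S\,e_S=0 \qquad (c_S\in R). \]
This is clear if $k=0$, which covers the case $n=0$. Let $k>0$, and assume the proposition for arrangements with fewer than $n$ hyperplanes. The hypothesis says that
\[ \sum_{\abs S=k}c_S\,x_S=\sum_{\abs T<k}b_T\,x_T \]
for some $b_T\in R$. Fix $i$ and apply $\res_i$ to both sides. By \eqref{formula} with $d=1$ and Lemma \ref{signs},
\[ \sum_{S\ni i}c_S\prod_{j\in S\setminus\set i}x(\omega_j|_{H_i})\ \in\ P^{k-2}(\A^{H_i}). \]
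The class of this function in $P^{k-1}(\A^{H_i})/P^{k-2}(\A^{H_i})$ is therefore zero. Applying $\Phi_{\A^{H_i}}$ to that class gives
\[ \sum_{S\ni i}c_S\prod_{j\in S\setminus\set i}e(\omega_j|_{H_i})=0. \]
By \eqref{formula} with $d=3$, the left side is $\res_i\left(\sum c_Se_S\right)$. As $i$ was arbitrary, Lemma \ref{detect} shows that $\sum c_Se_S=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
The map $\Phi=\Phi_\A$ does not depend on the choice of the $\omega_i$. It doubles degrees, and it is surjective because the $e_S$ span $H^*(M_3(\A))$. If $R$ is a field we are done, since both sides have dimension $\abs\N$ by Proposition \ref{basis}.

For general $R$, take $f\in P^k\setminus P^{k-1}$ and write $f=\sum_{S\in\N}c_Sx_S$. Let $m$ be the largest size of a set $S$ with $c_S\neq0$. Then $f\in P^m$, and $\Phi$ sends the class of $f$ in $P^m/P^{m-1}$ to $\sum_{\abs S=m}c_Se_S$, which is nonzero by Proposition \ref{basis}. Hence $f\notin P^{m-1}$, so $m=k$, and the class of $f$ in $P^k/P^{k-1}$ has nonzero image. Thus $\Phi$ is injective.
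\end{proof}

The following example and remarks are not needed for Theorem \ref{main}.

\begin{example}
For the braid arrangement in $\R^3$, with $\omega_{ij}=t_i-t_j$, the Heaviside functions satisfy
\[ x_{12}x_{23}-x_{12}x_{13}-x_{13}x_{23}=-x_{13}. \]
Consider the corresponding class $\alpha=e_{12}e_{23}-e_{12}e_{13}-e_{13}e_{23}$. Its residue along $H_{12}$ is $(e_{23}-e_{13})|_{H_{12}}$, which vanishes because $\omega_{23}=\omega_{13}$ there. The same happens along $H_{23}$. Its residue along $H_{13}$ is $-(e_{12}+e_{23})|_{H_{13}}$, which vanishes because $\omega_{12}=-\omega_{23}$ there. So $\alpha=0$. This is the three-term relation for configurations of points in $\R^3$.
\end{example}

\begin{rem}
The proof uses only that $\epsilon_3$ squares to zero, changes sign under the antipodal map, and has pullbacks that commute. It therefore applies to $M_d(\A)$ for every odd $d\geq3$, with degrees multiplied by $d-1$. If $2=0$ in $R$, it applies for every $d\geq2$. The case $d=2$ is the isomorphism over $\mathbb F_2$ discussed in \cite{Pr}.
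\end{rem}

\begin{rem}
The equivariant statement of \cite{Mo, DPW} can now be recovered without the localization theorem. Let $T=S^1$ rotate the last two coordinates of $\R^3$, and write $H_T^*(pt)=R[u]$. A generator of $H^2(\R^3\setminus\set0)$ has an equivariant lift that restricts to $u\epsilon_1$ on the fixed locus $\R\setminus\set0$. It is the Chern class of a line bundle on $S^2$ with weights $1$ and $0$ at the poles. Let $\tilde e_i$ be its pullback along $\omega_i^{(3)}$. By the Leray-Hirsch theorem, the products $\tilde e_S$ with $S\in\N$ form an $R[u]$-basis of $H_T^*(M_3(\A))$, and they restrict to $u^{\abs S}x_S$ on $M_1(\A)$. The proof of injectivity above shows that the $x_S$ with $S\in\N$ and $\abs S\leq k$ form a basis of $P^k$. So restriction identifies $H_T^*(M_3(\A))$ with the Rees algebra $\bigoplus_k u^kP^k$.
\end{rem}

\section{Finite Group Actions}

An affine automorphism $w$ of $V$ with linear part $\overline w$ acts on $V^{(d)}$ by $(w,\overline w,\ldots,\overline w)$, and $\omega^{(d)}\circ w=(\omega\circ w)^{(d)}$ for every affine function $\omega$. If $w$ permutes the hyperplanes of $\A$, then it preserves $M_d(\A)$ and the set of admissible functions.

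\begin{proof}[Proof of Theorem \ref{main}(b)]
For $w\in W$ and $\omega$ admissible, we have
\[ w^*x(\omega)=x(\omega\circ w)\qquad\text{and}\qquad w^*e(\omega)=e(\omega\circ w). \]
By Lemma \ref{signs}, $w^*$ preserves $P^1$, and hence every $P^k$. By Proposition \ref{hom}, the algebra homomorphisms $\Phi\circ w^*$ and $w^*\circ\Phi$ both send $\bar x(\omega)$ to $e(\omega\circ w)$, so they are equal.

If $W$ is finite and $R=\Q$, then by Maschke's theorem $P^{k-1}$ has a $W$-stable complement in $P^k$. Therefore
\[ H^0(M_1(\A))\cong\bigoplus_{k\geq0}P^k/P^{k-1}\cong H^*(M_3(\A)) \]
as $W$-representations.
\end{proof}

\begin{example}
A finite real reflection group permutes the chambers of its arrangement $\A$ simply transitively, so $H^*(M_3(\A);\Q)$ is its regular representation. For the symmetric group, this is the known description of the cohomology of the space of ordered configurations of points in $\R^3$.
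\end{example}

\end{document}
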